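\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\col}{Coll}

\title[Strong measurability in HOD]{Strong measurability in HOD: the optimal hypothesis and successors of singulars}
\author{Claude}
\date{Autonomous unpublished manuscript}

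\begin{document}

\begin{abstract}
We determine the consistency strength of the statement that every successor of a regular cardinal is strongly measurable in $\HOD$. It is exactly that of $\ZFC$ with unbounded Mitchell order, and the same holds for $\omega$-strong measurability. We then obtain strong measurability at successors of singular cardinals of any cofinality. In particular, relative to a Woodin limit of Woodin cardinals, $\aleph_{\omega+1}$ and $\aleph_{\omega_1+1}$ can be strongly measurable in $\HOD$ while every regular uncountable cardinal is $\omega$-strongly measurable in $\HOD$.
\end{abstract}

\maketitle

\section{Introduction}

Covering theorems measure the distance between the universe $V$ and a canonical inner model. Jensen's theorem leaves only two possibilities for $L$: it approximates every set of ordinals well, or every uncountable cardinal is inaccessible in it. Woodin \cite{Woodin} found a dichotomy of the same kind for $\HOD$, the class of hereditarily ordinal definable sets. It holds above an extendible cardinal, and Goldberg \cite{Goldberg} showed that a strongly compact cardinal suffices. The side on which $\HOD$ is far from $V$ is described by the following notion.

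\begin{definition}
Let $\kappa$ be a regular uncountable cardinal and let $S\in\HOD$ be a stationary subset of $\kappa$. Then $\kappa$ is \emph{strongly measurable in $\HOD$ with respect to $S$} if, for some $\eta$ with $(2^\eta)^{\HOD}<\kappa$, no partition of $S$ into $\eta$ many stationary sets belongs to $\HOD$. For $S=\{\alpha<\kappa\mid\cf(\alpha)=\omega\}$ we call $\kappa$ \emph{$\omega$-strongly measurable}, and for $S=\kappa$ we call it \emph{strongly measurable}.
\end{definition}

Stationarity is always computed in $V$. Strong measurability implies $\omega$-strong measurability. It can only occur at successor cardinals, since a weakly inaccessible cardinal is split by cofinalities into too many stationary sets.

Woodin's $\HOD$ Hypothesis asserts that a proper class of regular cardinals fail to be $\omega$-strongly measurable, which raises the question of how widespread these properties can be. Ben-Neria and Hayut \cite[Theorem 1.4]{BH} constructed a model in which every successor of a regular cardinal is strongly measurable. They assumed an inaccessible cardinal $\theta$ below which the Mitchell order takes values unbounded in $\theta$. Our first result replaces this assumption by a strictly weaker one and shows that no further reduction is possible.

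\begin{theorem}\label{thm:A}
The following theories are equiconsistent.
\begin{enumerate}
\item $\ZFC$ $+$ every successor of a regular cardinal is strongly measurable in $\HOD$.
\item $\ZFC$ $+$ every successor of a regular cardinal is $\omega$-strongly measurable in $\HOD$.
\item $\ZFC$ $+$ for every ordinal $\eta$ there is a cardinal $\kappa$ with $o(\kappa)\geq\eta$.
\end{enumerate}
\end{theorem}

The upper bound uses the single-cardinal forcing of \cite{BH}, iterated through all the ordinals. The lower bound comes from the covering theorems of Mitchell \cite{Mitchell87} and Cox \cite{Cox}.

At this level of strength the range of Theorem \ref{thm:A} cannot be enlarged. If there is no inner model with a Woodin cardinal, then the core model, and hence $\HOD$, computes successors of singular cardinals correctly \cite{JS}. From stronger assumptions more is known. Woodin \cite{Woodin} used the axiom $I_0$ to treat the successor of a singular cardinal of countable cofinality. Ben-Neria and Hayut \cite[Theorem 1.6]{BH} obtained strong measurability with respect to one stationary subset of such a successor, and asked about uncountable cofinality \cite[Question 7.6]{BH}.

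Later progress came from models of determinacy. Aksornthong, Gappo, Holland and Sargsyan \cite{AGHS} made the $\omega$-club filters on $\omega_1$, $\omega_2$ and $\omega_3$ ultrafilters on $\HOD$. Blue, Larson and Sargsyan \cite{BLS2} achieved this at every regular uncountable cardinal by forcing over a Nairian model. Their hypothesis is weaker than a Woodin limit of Woodin cardinals, and their theorem answers the question just mentioned. Goldberg and Sargsyan \cite{GS} went on to study measures in the choiceless Nairian models themselves.

The theorem of \cite{BLS2} controls the club filter on the ordinals of countable cofinality. Our second result controls the entire club filter at the successor of a singular cardinal, whatever its cofinality.

\begin{theorem}\label{thm:B}
Relative to a Woodin limit of Woodin cardinals, it is consistent with $\ZFC$ that $\aleph_{\omega+1}$ and $\aleph_{\omega_1+1}$ are strongly measurable in $\HOD$, and that the $\omega$-club filter on every regular uncountable cardinal is an ultrafilter on $\HOD$.
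\end{theorem}

The proof applies to the successors of any finitely many singular strong limit cardinals. To our knowledge, it gives the first model of $\ZFC$, from a large cardinal axiom compatible with choice, in which the successor of a singular cardinal of uncountable cofinality is strongly measurable. The natural common strengthening of the two theorems is that \emph{every} successor cardinal can be strongly measurable. We have not proved this; see Question \ref{q:all}.

\medskip
\emph{Outline.} \textbf{Section \ref{sec:prelim}} contains a sufficient and a necessary condition for the two notions. \textbf{Sections \ref{sec:lower} and \ref{sec:many}} prove the two directions of Theorem \ref{thm:A}. In \textbf{Section \ref{sec:nairian}} we show that in the model of \cite{BLS2}, almost every ordinal below a regular cardinal is generic for some normal measure of the inner model. In \textbf{Section \ref{sec:singular}} we show that few of these measures are needed to form long closed sets, and deduce Theorem \ref{thm:B}. The appendix states the facts about homogeneity that we use.

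We write $E^\kappa_\rho$ for $\{\alpha<\kappa\mid\cf(\alpha)=\rho\}$, and $q\geq p$ when $q$ is the stronger condition. An order is $\lambda$-closed if increasing sequences of length less than $\lambda$ have upper bounds.

\section{Strong measurability and normal measures}\label{sec:prelim}

Both of our constructions establish strong measurability by making the intersection of a few normal measures part of the club filter. The criterion is a form of \cite[Lemma 2.4]{BH}.

\begin{definition}
Let $H\subseteq W$ be transitive models of $\ZFC$ with the same ordinals, and let $\kappa$ be regular and uncountable in $W$. A \emph{small family} on $\kappa$ is a set $Z\in H$ such that, in $H$, $|Z|<\kappa$ and every member of $Z$ is a normal measure on $\kappa$. A nonempty small family $Z$ is a \emph{witness} for $\kappa$ in $W$ if every member of $\bigcap Z$ contains a club of $W$.
\end{definition}

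A witness remains a witness in any larger model in which $\kappa$ is regular.

\begin{lemma}\label{lem:witness}
If $\HOD^W\subseteq H$ and $\kappa$ has a witness in $W$, then $\kappa$ is strongly measurable in $W$.
\end{lemma}
\begin{proof}
Let $Z$ be a witness and let $\eta=(|Z|^+)^H$. As $\kappa$ is inaccessible in $H$, the set $\power(\eta)\cap H$ has size less than $\kappa$, and so $(2^\eta)^{\HOD^W}<\kappa$. If $S\in H$ is stationary in $W$, then $\kappa\setminus S\notin\bigcap Z$, so $S$ belongs to some measure in $Z$. A partition of $\kappa$ into $\eta$ stationary sets that lies in $H$ would therefore give an injection of $\eta$ into $Z$ in $H$, which is impossible.
\end{proof}

In the other direction, $\omega$-strong measurability already constrains the ordinals of uncountable cofinality.

\begin{lemma}\label{lem:regulars}
If $\kappa$ is $\omega$-strongly measurable, then some club subset of $\kappa$ consists of cardinals that are regular in $\HOD$.
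\end{lemma}
\begin{proof}
There is a club $D\subseteq\kappa$ whose points of cofinality $\omega$ are regular in $\HOD$; see \cite{Woodin} or \cite[Corollary 2.5]{BH}. Suppose that a limit point $\alpha$ of $D$ is singular in $\HOD$. Then $\cf(\alpha)>\omega$. Take a club $e\subseteq\alpha$ in $\HOD$ whose order type is less than $\min(e)$. Every limit point of $e$ is singular in $\HOD$. But one of these limit points lies in $D$ and has cofinality $\omega$, a contradiction.
\end{proof}

\section{The lower bound}\label{sec:lower}

Lemma \ref{lem:regulars} produces many ordinals that are regular in the core model $K$ and have uncountable cofinality without being cardinals. The covering lemma converts this into Mitchell order. The following statement is due to Cox \cite{Cox} and extends a theorem of Mitchell \cite{Mitchell87}.

\begin{fact}\label{fact:covering}
Suppose that there is no inner model with a cardinal $\kappa$ satisfying $o(\kappa)=\kappa^{++}$. If $\alpha>\omega_2$ is regular in $K$ and $\omega<\cf(\alpha)<|\alpha|$, then $o^K(\alpha)\geq\cf(\alpha)$.
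\end{fact}

\begin{proposition}\label{prop:lower}
If every successor of a regular cardinal is $\omega$-strongly measurable, then there is a transitive model of $\ZFC$, possibly a proper class, in which the Mitchell order is unbounded.
\end{proposition}
\begin{proof}
If some inner model satisfies $o(\kappa)=\kappa^{++}$, then its $V_\kappa$ is as required. Otherwise $K$ exists, and $K\subseteq\HOD$. Let $\nu$ be any regular uncountable cardinal. By Lemma \ref{lem:regulars} applied to $\nu^{++}$, there is $\alpha\in(\nu^+,\nu^{++})$ of cofinality $\nu$ that is regular in $\HOD$, and hence in $K$. Since $\cf(\alpha)=\nu<\nu^+=|\alpha|$, Fact \ref{fact:covering} gives $o^K(\alpha)\geq\nu$.
\end{proof}

\section{Every successor of a regular cardinal from the optimal hypothesis}\label{sec:many}

In \cite{BH} the final model is a rank initial segment of a set generic extension, and an inaccessible cardinal ensures that it satisfies $\ZFC$. Here the iteration has length $\mathrm{Ord}$. The point is that homogeneity of its tails is enough to give Replacement.

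We use the forcing for one cardinal as a black box. It is built in \cite{BH} on top of the homogeneous iteration of Ben-Neria and Unger \cite{BU}.

\begin{fact}[{\cite[Theorem 4.10, Section 5 and Proposition 6.1]{BH}}]\label{fact:step}
Let $\lambda$ be regular and uncountable. Let $\U$ be a coherent sequence of normal measures on cardinals in an interval $(\gamma,\kappa]$, where $\gamma\geq\lambda$, $o^{\U}(\kappa)=\lambda+1$, and $o^{\U}(\alpha)\leq\lambda$ for $\alpha<\kappa$. Assume $\GCH$ from $\gamma$ on. Then there is a Prikry type forcing $(\qo[\U],\leq,\leq^*)$, definable from $\lambda$ and $\U$, with the following properties.
\begin{enumerate}
\item The order $\leq^*$ is $\lambda$-closed.
\item Any two conditions have direct extensions whose cones are isomorphic by a map that respects $\leq^*$.
\item The forcing preserves the regularity of $\lambda$, makes $\kappa=\lambda^+$, and adds a club subset of $\kappa$ that is almost contained in every member of $\bigcap_{\tau\leq\lambda}U_{\kappa,\tau}$.
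\end{enumerate}
\end{fact}

For $\lambda=\omega$, the forcing of \cite[Section 3]{BH} has the same properties, with $\leq^*$ equal to $\leq$ and with a single normal measure on $\kappa$ in place of $\U$.

Assume theory (3) of Theorem \ref{thm:A}. By passing to one of Mitchell's models \cite{Mitchell74,MitchellHB}, we may assume that $\GCH$ holds and that $\U$ is a definable coherent class sequence of normal measures with $o^{\U}$ unbounded.

We define a Magidor iteration $\la\po_\alpha,\qo_\alpha\mid\alpha\in\mathrm{Ord}\ra$, together with ordinals $\lambda_\alpha<\kappa_\alpha$ such that $\po_\alpha$ forces $\lambda_\alpha$ to be regular. Let $\lambda_0=\omega$, let $\kappa_0$ be the least cardinal with $o^{\U}(\kappa_0)>0$, and let $\qo_0$ be the forcing just mentioned. For $\alpha>0$ proceed as follows.
\begin{itemize}
\item If $\alpha=\beta+1$, let $\lambda_\alpha=\kappa_\beta$. If $\alpha$ is a limit, let $\lambda_\alpha$ be the least regular cardinal $\geq\sup_{\beta<\alpha}\kappa_\beta$ in the extension by $\po_\alpha$.
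\item Let $\gamma_\alpha$ be the least cardinal above $\lambda_\alpha$ and $|\po_\alpha|$. Let $\kappa_\alpha>\gamma_\alpha$ be least with $o^{\U}(\kappa_\alpha)\geq\lambda_\alpha+1$.
\item Let $\U^\alpha$ be the part of $\U$ on $(\gamma_\alpha,\kappa_\alpha]$, keeping only the first $\lambda_\alpha+1$ measures on $\kappa_\alpha$. By the L\'evy--Solovay theorem it generates a coherent sequence in the extension by $\po_\alpha$. Let $\qo_\alpha$ be the forcing $\qo[\U^\alpha]$ of that extension.
\end{itemize}
By Fact \ref{fact:magidor}, each $\po_\alpha$ is cone homogeneous. Thus the value of $\lambda_\alpha$ at a limit stage does not depend on the generic filter, and the recursion takes place in $V$.

Let $G$ be generic for $\bigcup_\alpha\po_\alpha$, with restrictions $G_\alpha$, and set
\[M=\bigcup_{\alpha}V[G_\alpha].\]
For $\alpha\leq\beta$, the model $V[G_\beta]$ is a generic extension of $V[G_\alpha]$ by the tail $\po_{\alpha,\beta}$. This tail is the Magidor iteration defined in $V[G_\alpha]$ by the same recipe, starting at stage $\alpha$. Its definition uses only $\alpha$, $\beta$ and a predicate for $V$. By Fact \ref{fact:magidor}, $\po_{\alpha,\beta}$ is cone homogeneous and adds no bounded subsets of $\lambda_\alpha$.

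\begin{lemma}\label{lem:truth}
For each formula $\varphi(x)$ there is a formula $\varphi^*(\alpha,x)$, using a predicate for $V$, such that for all $\alpha$ and all tuples $a\in V[G_\alpha]$,
\[M\models\varphi(a)\iff V[G_\alpha]\models\varphi^*(\alpha,a).\]
\end{lemma}
\begin{proof}
We argue by induction on $\varphi$. Atomic formulas and connectives are immediate. Suppose that $\varphi(x)$ is $\exists y\,\psi(y,x)$. By the induction hypothesis, $M\models\varphi(a)$ if and only if there is $\beta\geq\alpha$ such that $V[G_\beta]\models\exists y\,\psi^*(\beta,y,a)$. By Fact \ref{fact:levy}, the last statement holds if and only if the trivial condition of $\po_{\alpha,\beta}$ forces it over $V[G_\alpha]$. Let $\varphi^*(\alpha,a)$ say that this happens for some $\beta\geq\alpha$.
\end{proof}

\begin{lemma}\label{lem:ZFC}
$M\models\ZFC$ and $\HOD^M\subseteq V$.
\end{lemma}
\begin{proof}
Since $M$ is an increasing union of models of $\ZFC$, only Separation, Collection and Power Set need proof. Separation follows from Lemma \ref{lem:truth}.

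For Collection, suppose that $M\models\forall x\in a\,\exists y\,\psi(y,x,b)$, with $a,b\in V[G_\alpha]$. For $x\in a$, let $\beta(x)\geq\alpha$ be least such that $V[G_{\beta(x)}]$ contains a suitable $y$. As in the previous proof, $\beta(x)$ is the least $\beta$ for which $\po_{\alpha,\beta}$ forces $\exists y\,\psi^*(\beta,y,x,b)$. So the function $x\mapsto\beta(x)$ is definable over $V[G_\alpha]$, and it is bounded by some $\beta$. Collection for $\psi^*$ in $V[G_\beta]$ gives the required set.

For Power Set, given $a\in V[G_\alpha]$, choose $\beta\geq\alpha$ with $\lambda_\beta>|a|^{V[G_\alpha]}$. Every subset of $a$ in $M$ belongs to $V[G_\beta]$.

Finally, Lemma \ref{lem:truth} with $\alpha=0$ shows that every set of ordinals that is ordinal definable in $M$ belongs to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Theory (1) implies theory (2), and Proposition \ref{prop:lower} gives the consistency of (3) from that of (2). It remains to show that $M$ satisfies (1).

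In $V[G_{\alpha+1}]$ the cardinal $\lambda_\alpha$ is regular and $\kappa_\alpha=\lambda_{\alpha+1}$ is its successor. No later stage adds a bounded subset of $\lambda_{\alpha+1}$, so $\lambda_\alpha$ is regular in $M$. Applying this to $\alpha+1$ as well, we see that $\kappa_\alpha=(\lambda_\alpha^+)^M$. Together with the choice of $\lambda_\alpha$ at limit stages, this shows that the infinite regular cardinals of $M$ are exactly the $\lambda_\alpha$. Their successors are therefore the $\kappa_\alpha$.

By Fact \ref{fact:step}(3), the measures on $\kappa_\alpha$ used at stage $\alpha$ form a witness for $\kappa_\alpha$ in $V[G_{\alpha+1}]$, and hence in $M$. Lemmas \ref{lem:witness} and \ref{lem:ZFC}, with $H=V$, show that $\kappa_\alpha$ is strongly measurable in $M$.
\end{proof}

\section{Generic points in extensions of Nairian models}\label{sec:nairian}

We turn to successors of singular cardinals. The starting point is the model of Blue, Larson and Sargsyan. They show that almost every ordinal of countable cofinality below a regular cardinal $\kappa$ is generic for the measure of order zero on $\kappa$. We need a version for all cofinalities, in which the measure is allowed to depend on the ordinal. The following definition collects everything that Section \ref{sec:singular} uses.

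\begin{definition}\label{def:suitable}
A pair $(W,H)$ of transitive models of $\ZFC$ with the same ordinals and $H\subseteq W$ is \emph{suitable} if the following hold.
\begin{enumerate}
\item[(S1)] If a subset of an element of $H$ is definable in $W$ from parameters in $H$, then it belongs to $H$.
\item[(S2)] For every regular uncountable cardinal $\kappa$ of $W$, there are in $W$ a club $C\subseteq\kappa$ and a sequence $\la f_n\mid n<\omega\ra$ of functions from $H$ with domain $\kappa$ such that, writing $X_\alpha=\{f_n(\gamma)\mid n<\omega,\ \gamma<\alpha\}$:
\begin{enumerate}
\item[(a)] $\power(\kappa)\cap H\subseteq X_\kappa$;
\item[(b)] for every $\alpha\in C$ there is $U_\alpha\in X_\alpha$ that is a normal measure on $\kappa$ in $H$, and $\alpha\in A$ for all $A\in U_\alpha\cap X_\alpha$.
\end{enumerate}
\end{enumerate}
\end{definition}

Condition (S1) implies $\HOD^W\subseteq H$. Suitability is preserved when $W$ is extended by a cone homogeneous set forcing that is definable from parameters in $H$. Indeed, (S1) is preserved by Fact \ref{fact:levy}, and (S2) passes to any extension.

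Let $T$ be the theory $\mathrm{ZF}+\mathrm{AD}_{\mathbb R}+V=L(\power(\mathbb R))$ together with the regularity of $\Theta$, Hod Pair Capturing, and the existence of a minimal Nairian model in the sense of \cite[Definition 1.1]{BLS2}. This theory is consistent relative to a Woodin limit of Woodin cardinals \cite{BLS1,BLS2}.

We add to $T$ the assertion that $\HOD\cap V_\Theta$ has no superstrong cardinal. This does not affect consistency. If $T$ refuted the assertion, it would prove the consistency of a Woodin limit of Woodin cardinals, and hence its own consistency.

Work in a model of this theory. Let $N$ be a minimal Nairian model, let $\xi<\Theta$ be its height, and let $H=\HOD\cap V_\xi$. The model $N$ is ordinal definable. It contains $H$ and every $\omega$-sequence of ordinals that is bounded in $\xi$. The model $H$ satisfies $\ZFC+\GCH$.

\begin{fact}[{\cite[Theorems 1.2 and 3.2, Corollary 3.5]{BLS2}}]\label{fact:BLS}
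There is a homogeneous forcing, definable over $N$, whose generic extensions $W$ satisfy $\ZFC$. In such a $W$, the $\omega$-club filter on each regular uncountable cardinal restricts to a normal measure of $H$.
\end{fact}

We also need the representation of $\HOD$ as a direct limit. It is due to Steel \cite{Steel22}, and its last assertion is full normalization \cite{SS}.

\begin{fact}\label{fact:limit}
For every $\theta<\Theta$ there is a hod pair $(P,\Sigma)$, with $P$ a countable model of $\ZFC$, such that the direct limit $M_\infty$ of the countable nondropping $\Sigma$-iterates of $P$ is a rank initial segment of $\HOD\cap V_\Theta$ of height greater than $\theta$. Each of these iterates $R$ is the last model of a normal tree on $P$, and the iteration map $P\to R$ is the embedding along the main branch. The same holds with $P$ replaced by any of these iterates.
\end{fact}

We use Jensen indexing, and write $\lambda(E)=i_E(\crit(E))$. Recall three standard properties of the main branch of such a tree; see \cite{Steel22}.
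\begin{enumerate}
\item[(T1)] If $E$ is used before $F$ along the branch, then $\lambda(E)\leq\crit(F)$.
\item[(T2)] Each extender $E$ is close to the model to which it is applied. As that model satisfies $\ZFC$, it contains the normal measure derived from $E$.
\item[(T3)] Let $E$ be used along the branch, with critical point $\mu$. If some $a\in(\mu,\lambda(E))$ is closed under $i_E(g)$ for every $g\colon\mu\to\mu$ in the model to which $E$ is applied, then $\mu$ is superstrong in the last model. This follows from the initial segment condition.
\end{enumerate}

The analysis of critical points in the next proof follows \cite[Theorem 3.2]{BLS2}, which goes back to Steel's proof that the regular uncountable cardinals below $\Theta$ are measurable in $L(\mathbb R)$ \cite{Steel10}. The additional step is the use of (T2) to locate the measure when it is not of order zero.

\begin{proposition}\label{prop:suitable}
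For $W$ as in Fact \ref{fact:BLS}, the pair $(W,H)$ is suitable.
\end{proposition}
\begin{proof}
By homogeneity, a set as in (S1) is ordinal definable in the model of determinacy. Its rank is below $\xi$, so it belongs to $H$.

For (S2), let $\kappa$ be regular and uncountable in $W$. Take $(P,\Sigma)$ as in Fact \ref{fact:limit} for $\theta=\kappa+\omega$, such that the direct limit map $\pi\colon P\to M_\infty$ has $\kappa$ in its range, say $\pi(\bar\kappa)=\kappa$. Let $\la f_n\mid n<\omega\ra$ enumerate the functions $\pi(f)$, where $f\in P$ and $f\colon\bar\kappa\to V^P_{\bar\kappa+2}$. This sequence belongs to $N$.

Iteration maps formed from short extenders are continuous at successor cardinals, so $\pi$ maps $(\bar\kappa^+)^P$ cofinally into $(\kappa^+)^H$. In $P$, enumerate $\power(\bar\kappa)$ in order type $\bar\kappa^+$. Each proper initial segment of this enumeration is covered by the range of a function on $\bar\kappa$, and (a) follows.

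Let $C$ be the set of $\alpha<\kappa$ that are closed under G\"odel pairing and satisfy $X_\alpha\cap\kappa=\alpha$. This is a club in $W$. Fix $\alpha\in C$, and choose an iterate $R$ whose direct limit map $\pi_R$ has $\alpha$ in its range, say $\pi_R(a)=\alpha$. Let $i\colon P\to R$ be the iteration map, and set
\[Y=\{i(f)(\gamma)\mid f\in P,\ \operatorname{dom}(f)=\bar\kappa,\ \gamma<a\}.\]
Then $Y\prec R$. Since $\alpha$ is closed under $\pi(f)$ for every $f\colon\bar\kappa\to\bar\kappa$ in $P$, we have
\begin{equation}\label{eq:hull}
Y\cap i(\bar\kappa)=a<i(\bar\kappa).
\end{equation}

Consider the normal tree from $P$ to $R$. Let $Q$ be the first model on its main branch to which an extender $E$ with $\lambda(E)>a$ is applied along that branch. If there is no such model, let $Q=R$. Let $i_0\colon P\to Q$ and $k\colon Q\to R$ be the branch embeddings, and let $\kappa_0=i_0(\bar\kappa)$.

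\begin{claim}
The extender $E$ exists, $\crit(E)=\kappa_0=a$, and $Y$ is the range of $k$.
\end{claim}
\begin{proof}
Every element of $Q$ has the form $i_0(f)(s)$, where $s$ is a finite set of generators of the extenders used before $Q$. These generators are below $a$, and by (T1) they are fixed by $k$. Hence the range of $k$ is contained in $Y$. By \eqref{eq:hull},
\[k[\kappa_0]\subseteq a<k(\kappa_0).\]
So $k$ moves $\kappa_0$. In particular $E$ exists, and $\mu=\crit(E)=\crit(k)$ is at most $\kappa_0$. If $\mu<\kappa_0$, then $k(\mu)\geq\lambda(E)>a$, contrary to the displayed inclusion. Thus $\mu=\kappa_0\leq a$.

Suppose that $\mu<a$. Let $g\colon\mu\to\mu$ belong to $Q$, and let $\gamma<a$. Both $k(g)$ and $\gamma$ are in $Y$, so $k(g)(\gamma)<a$ by \eqref{eq:hull}. The part of the branch after $E$ fixes $\gamma$, so $i_E(g)(\gamma)\leq k(g)(\gamma)<a$. By (T3), $R$ has a superstrong cardinal, contrary to our assumption. Hence $\mu=a$.

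Finally, $i(f)(\gamma)=k(i_0(f)(\gamma))$ for all $\gamma<a$, so $Y$ is contained in the range of $k$.
\end{proof}

By (T2), the normal measure $\bar U=\{A\in\power(a)\cap Q\mid a\in i_E(A)\}$ belongs to $Q$. Since $k(\bar U)\in Y$, the measure $U_\alpha=\pi_R(k(\bar U))$ belongs to $X_\alpha$. It is a normal measure on $\kappa$ in $H$.

The part of the branch after $E$ fixes $a$, so $a\in k(A)$ for every $A\in\bar U$. As $Y$ is the range of $k$, for each $f\in P$ with domain $\bar\kappa$ we obtain
\[R\models\forall\gamma<a\ \bigl(i(f)(\gamma)\in k(\bar U)\rightarrow a\in i(f)(\gamma)\bigr).\]
Applying $\pi_R$ to these statements gives (b).
\end{proof}

\section{Strong measurability at successors of singulars of any cofinality}\label{sec:singular}

Throughout this section $(W,H)$ is a suitable pair, and we work in $W$. Let $\delta$ be a singular strong limit cardinal and let $\kappa=\delta^+$. Fix $C$, $f_n$, $X_\alpha$ and $U_\alpha$ as in (S2). Every $A\in\power(\kappa)\cap H$ lies in $X_\alpha$, together with its complement, for all large $\alpha$. Therefore
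\begin{equation}\label{eq:generic}
\alpha\in A\iff A\in U_\alpha\qquad\text{for all large }\alpha\in C.
\end{equation}

Nothing in (S2) prevents $\kappa$ many different measures from occurring stationarily often as $U_\alpha$. We will shoot a club that leaves only a small family of them. To preserve $\kappa$, this family must support closed sets of every order type below $\delta$. To preserve the control of $\HOD$, it must belong to $H$.

The next lemma is the main step. Its idea is that an ordinal of cofinality $\rho$ has at most $\rho$ disjoint stationary subsets, and that $H$ can make use of this bound because $\rho^+<\kappa$.

\begin{lemma}\label{lem:main}
Let $\rho<\delta$ be regular and uncountable, and let $S_0\subseteq E^\kappa_\rho$ be stationary. There are a stationary set $S\subseteq S_0$ and a nonempty small family $Z$ on $\kappa$ such that
\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{for every $A\in\bigcap Z$ and all large $\alpha\in S$, $\alpha\in A$ and $A\cap\alpha$ contains a club subset of $\alpha$.}
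\end{equation}
\end{lemma}
\begin{proof}
Each $U_\alpha$ has the form $f_n(\gamma)$ with $\gamma<\alpha$. By Fodor's lemma there are a measure $U$ and a stationary set $S\subseteq S_0$ of limit points of $C$ such that $U_\alpha=U$ for all $\alpha\in S$. By \eqref{eq:generic}, each member of $U$ contains a tail of $S$.

For $A\in\power(\kappa)\cap H$ let
\[r(A)=\{\alpha\in E^\kappa_\rho\mid A\cap\alpha\text{ is stationary in }\alpha\}.\]
The function $r$ belongs to $H$ by (S1). Call $A$ \emph{positive} if $r(A)\in U$. If $A$ is positive, then $A\cap\alpha$ is stationary in $\alpha$ for all large $\alpha\in S$. Otherwise it is nonstationary in $\alpha$ for all large $\alpha\in S$. Call a nonempty small family $Y$ \emph{positive} if every member of $\bigcap Y$ is positive. Both notions are definable in $H$ from $r$ and $U$.

\begin{claim}
There is no sequence $\la Y_j\mid j<\rho^+\ra\in H$ of pairwise disjoint positive small families. Here $\rho^+$ is computed in $W$.
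\end{claim}
\begin{proof}
Suppose that there is one. Since $\rho^+<\kappa$, its union $Y$ is a small family. Work in $H$. For distinct $D,D'\in Y$ choose $A_{D,D'}\in D\setminus D'$, and put
\[B_D=\bigcap_{D'\in Y\setminus\{D\}}(A_{D,D'}\setminus A_{D',D}).\]
The sets $B_D$ are pairwise disjoint, and $B_D\in D$ by $\kappa$-completeness. The sets $A_j=\bigcup_{D\in Y_j}B_D$ are therefore pairwise disjoint. Each $A_j$ is positive, because $A_j\in\bigcap Y_j$.

Since $\kappa$ is regular in $W$, there is $\alpha\in S$ such that $A_j\cap\alpha$ is stationary in $\alpha$ for all $j<\rho^+$. But $\alpha$ has a club subset of size $\rho$, which cannot meet $\rho^+$ disjoint sets.
\end{proof}

In $H$, choose pairwise disjoint positive small families one after another for as long as possible. By the claim this process stops after fewer than $\rho^+$ steps. The union $Z^*$ of the chosen families is then a small family, and no positive small family is disjoint from it.

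\begin{claim}
If $A\in\power(\kappa)\cap H$ belongs to every measure in $Z^*$, then $\kappa\setminus A$ is not positive.
\end{claim}
\begin{proof}
Suppose that $\kappa\setminus A$ is positive. For $n<\omega$ and $\gamma<\kappa$, let $Z_{n,\gamma}$ be the set of normal measures on $\kappa$ of the form $f_n(\gamma')$ with $\gamma'<\gamma$. Since $f_n\in H$, this is a small family.

For all large $\alpha\in S$, the set $(C\cap\alpha)\setminus A$ is stationary in $\alpha$. For such an $\alpha$, fix a club $e\subseteq\alpha$ of order type $\rho$. If $\beta\in C$ is a limit point of $e$, then $U_\beta\in Z_{n,\gamma}$ for some $n$ and some $\gamma\in e\cap\beta$. Fodor's lemma on $\rho$ gives $n<\omega$ and $\gamma<\alpha$ such that
\[T_\alpha=\{\beta\in(C\cap\alpha)\setminus A\mid U_\beta\in Z_{n,\gamma}\}\]
is stationary in $\alpha$. By Fodor's lemma on $\kappa$, the same pair $(n,\gamma)$ works for all $\alpha$ in a stationary set $S'\subseteq S$.

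Let $Y=Z_{n,\gamma}\setminus Z^*$, which is a small family. By \eqref{eq:generic}, for all large $\beta\in C\setminus A$ we have $A\notin U_\beta$, and so $U_\beta\notin Z^*$. Hence for all large $\alpha\in S'$, a tail of $T_\alpha$ consists of points $\beta$ with $U_\beta\in Y$. In particular $Y$ is nonempty.

Let $A'\in\bigcap Y$. By \eqref{eq:generic} again, $A'$ contains every large $\beta\in C$ with $U_\beta\in Y$. So $A'\cap\alpha$ is stationary in $\alpha$ for all large $\alpha\in S'$, and therefore $A'$ is positive. We have shown that $Y$ is a positive small family disjoint from $Z^*$, a contradiction.
\end{proof}

Let $Z=Z^*\cup\{U\}$. If $A\in\bigcap Z$, then $A$ contains a tail of $S$ because $A\in U$. By the last claim, $A\cap\alpha$ contains a club for all large $\alpha\in S$.
\end{proof}

Next we choose one family that serves all cofinalities. Call $S\subseteq E^\kappa_\rho$ \emph{approachable} if there is a sequence $\la a_j\mid j<\kappa\ra$ such that every $\alpha\in S$ has a cofinal subset of order type $\rho$ whose proper initial segments all occur in $\la a_j\mid j<\alpha\ra$. Shelah \cite{Shelah} proved that $E^\kappa_\rho$ has a stationary approachable subset whenever $\rho^+<\kappa$.

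\begin{lemma}\label{lem:family}
There is a nonempty small family $Z$ on $\kappa$ such that for every regular uncountable $\rho<\delta$, some stationary approachable set $S_\rho\subseteq E^\kappa_\rho$ satisfies $(*)$ with $Z$.
\end{lemma}
\begin{proof}
For each $\rho$, Lemma \ref{lem:main} and Shelah's theorem give a nonempty small family that satisfies $(*)$ with some stationary approachable subset of $E^\kappa_\rho$. This property of the family does not mention the functions $f_n$. Let $Z_\rho$ be the least family with the property, in a fixed well-ordering from $H$ of the small families. The sequence of the $Z_\rho$ is definable from parameters in $H$, so it belongs to $H$ by (S1). Its length is less than $\kappa$, so $Z=\bigcup_\rho Z_\rho$ is a small family. Enlarging the family preserves $(*)$.
\end{proof}

Fix such a $Z$, and let $F=\bigcap Z$. This is a normal filter in $H$. The following poset is the diagonalizing forcing of \cite[Section 4]{BH}, adapted to $F$.

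\begin{definition}
A condition in $\co_F$ is a pair $\la c,A\ra$, where $c$ is a nonempty closed bounded subset of $\kappa$, and $A\subseteq\kappa$ contains the intersection of countably many members of $F$. We set $\la c',A'\ra\geq\la c,A\ra$ if $c'$ end-extends $c$, $A'\subseteq A$, and $c'\setminus c\subseteq A$.
\end{definition}

The poset $\co_F$ is definable from $F\in H$. To analyze it we use the functions $f_n$ once more. Let $B_n$ be the diagonal intersection of $\la A_{n,\gamma}\mid\gamma<\kappa\ra$, where $A_{n,\gamma}=f_n(\gamma)$ if this set is in $F$, and $A_{n,\gamma}=\kappa$ otherwise. Then $B_n\in F$. Put $B=\bigcap_{n<\omega}B_n$.

By (S2)(a), every member of $F$ contains a tail of $B$. Applying $(*)$ to each $B_n$, we find that for every regular uncountable $\rho<\delta$,
\begin{equation}\label{eq:fat}
\alpha\in B\text{ and }B\cap\alpha\text{ contains a club of }\alpha,\qquad\text{for all large }\alpha\in S_\rho.
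\end{equation}
In particular $B$ is unbounded. The conditions $\la c,B\setminus(\max(c)+1)\ra$ therefore form a dense subset of $\co_F$. We identify it with the poset $\co_B$ of nonempty closed bounded sets, ordered by end-extension with new points taken from $B$. This poset has size $2^\delta$.

\begin{lemma}\label{lem:homog}
$\co_F$ is cone homogeneous.
\end{lemma}
\begin{proof}
Given two conditions, extend them to conditions $c_0,c_1\in\co_B$ with the same maximum $\beta$. The map $\la c,A\ra\mapsto\la c_1\cup(c\setminus\beta),A\ra$ is an isomorphism between the cones above them in $\co_F$.
\end{proof}

The proof of the next lemma is the usual argument for shooting a club through a fat set, which is due to Abraham and Shelah \cite{AS}.

\begin{lemma}\label{lem:dist}
$\co_F$ adds no sequences of ordinals of length $\delta$.
\end{lemma}
\begin{proof}
Since $\delta$ is singular, it suffices to show that for each regular uncountable $\rho<\delta$, the intersection of $\rho$ dense open subsets of $\co_B$ is dense. Fix such sets $\la D_j\mid j<\rho\ra$, a condition $c_0$, and a sequence witnessing that $S_\rho$ is approachable.

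For a large regular $\chi$ and a well-ordering $\lhd$ of $H_\chi$, take $M\prec(H_\chi,\in,\lhd)$ containing these objects and $B$, with $\delta\subseteq M$ and $\alpha=M\cap\kappa\in S_\rho$. We may take $\alpha$ large enough for \eqref{eq:fat}. Let $x\subseteq\alpha$ be cofinal of order type $\rho$, with all proper initial segments in $M$. Let $e\subseteq B\cap\alpha$ be a club of $\alpha$ contained in the closure of $x$.

Every bounded subset of $e$ belongs to $M$. Indeed, it is a subset of the closure $z$ of a proper initial segment of $x$. We have $z\in M$ and $|\power(z)|\leq2^\rho<\delta$, so $\power(z)\subseteq M$.

Define increasing sequences of conditions $c_j$ for $j\leq\rho$ and ordinals $\beta_j\in e$ for $j<\rho$. Given $c_j\in M$, let $\beta_j=\min(e\setminus\max(c_j))$. Let $c_{j+1}$ be the $\lhd$-least extension of $c_j$ in $D_j$ whose maximum exceeds $\beta_j$. At a limit $j\leq\rho$, let
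\[c_j=\bigcup_{j'<j}c_{j'}\cup\Bigl\{\sup_{j'<j}\beta_{j'}\Bigr\}.\]
If $j<\rho$, the supremum lies in $e\subseteq B$, so $c_j$ is a condition. It belongs to $M$, because the construction up to $j$ is definable from the bounded subset $\{\beta_{j'}\mid j'<j\}$ of $e$ and parameters in $M$. If $j=\rho$, the supremum is $\alpha\in B$. Thus $c_\rho$ is a condition extending $c_0$, and it belongs to every $D_j$.
\end{proof}

\begin{theorem}\label{thm:single}
Let $(W,H)$ be suitable and let $\delta$ be a singular strong limit cardinal of $W$. There is a forcing with a dense subset of size $2^\delta$ that adds no $\delta$-sequences of ordinals, and whose generic extension $W'$ has the following properties: $(W',H)$ is suitable, and $\delta^+$ has a witness in $W'$. In particular, $\delta^+$ is strongly measurable in $W'$.
\end{theorem}
\begin{proof}
Force with $\co_F$. By Lemma \ref{lem:dist}, $\kappa$ remains the successor of $\delta$. The union of the closed sets in the generic filter is a club subset of $\kappa$, and by density it is almost contained in every member of $F$. So $Z$ is a witness for $\kappa$. By Lemma \ref{lem:homog} and the definability of $\co_F$ from $F$, the pair $(W',H)$ is suitable. Hence $\HOD^{W'}\subseteq H$, and Lemma \ref{lem:witness} applies.
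\end{proof}

The theorem can be applied to finitely many singular strong limit cardinals in decreasing order. Each step leaves the smaller ones and their successors unchanged, by distributivity. It preserves the larger ones and their successors because of its size, and so it preserves their witnesses.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Start with the suitable pair $(W,H)$ of Proposition \ref{prop:suitable}. Force over $W$ with the full support product $\prod_{\alpha<\omega_1}\col(\beth_\alpha^+,\beth_{\alpha+1})$. This forcing is $\omega_1$-closed, homogeneous and definable, so the pair remains suitable. In the extension, $\beth_\omega^W$ and $\beth_{\omega_1}^W$ are strong limit cardinals, and they have become $\aleph_\omega$ and $\aleph_{\omega_1}$.

Apply Theorem \ref{thm:single} first to $\aleph_{\omega_1}$ and then to $\aleph_\omega$. In the resulting model $W^*$ we have $\HOD^{W^*}\subseteq H$, and both $\aleph_{\omega+1}$ and $\aleph_{\omega_1+1}$ have witnesses. By Lemma \ref{lem:witness} they are strongly measurable.

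Let $\mu$ be regular and uncountable in $W^*$. Then $\mu$ is regular in $W$. No $\omega$-sequences of ordinals were added, so every $\omega$-club subset of $\mu$ in $W$ is an $\omega$-club in $W^*$. By Fact \ref{fact:BLS}, every subset of $\mu$ in $H$ contains such a set or is disjoint from one. Thus the $\omega$-club filter on $\mu$ is an ultrafilter on $\HOD^{W^*}$.
\end{proof}

Our argument does not handle infinitely many of the posets $\co_F$ at once. For that one needs chains of elementary submodels whose suprema fall into all of the corresponding sets $B$ simultaneously, and Lemma \ref{lem:main} treats one cardinal at a time. Nor do we know how to give these posets the Prikry type structure used in Section \ref{sec:many}.

\begin{question}\label{q:all}
Is it consistent, relative to a large cardinal axiom compatible with choice, that every successor cardinal is strongly measurable in $\HOD$?
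\end{question}

\section{Appendix: homogeneity}

A poset is \emph{cone homogeneous} if any two conditions have extensions whose cones are isomorphic. The following fact goes back to L\'evy; see \cite{DF}.

\begin{fact}\label{fact:levy}
Let $\po$ be cone homogeneous. The trivial condition of $\po$ decides every statement whose parameters are elements of the ground model, even if the statement uses predicates for classes of the ground model. Consequently, a subset of a ground model set that is defined in the extension from such parameters is definable in the ground model from the same parameters and $\po$.
\end{fact}

For Magidor iterations we use the Prikry lemma of \cite{Gitik} and the homogeneity result of \cite[Lemma 8.5]{BH}.

\begin{fact}\label{fact:magidor}
Let $\po$ be a Magidor iteration of Prikry type forcings $(\qo_\alpha,\leq,\leq^*)$, of set length.
\begin{enumerate}
\item $\po$ is of Prikry type. If the direct extension order of every $\qo_\alpha$ is forced to be $\lambda$-closed, then so is that of $\po$, and $\po$ adds no bounded subsets of $\lambda$.
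\item Suppose that each $\qo_\alpha$, with its two orders, is defined in the extension by $\po_\alpha$ from parameters in the ground model, and is forced to satisfy clause (2) of Fact \ref{fact:step}. Then $\po$ is cone homogeneous.
\end{enumerate}
\end{fact}

\end{document}
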